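\documentclass[reqno,12pt]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\mathbf{I}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{Barcode Bases via the First Bar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacquard, Nanda and Tillmann described the group of all changes of barcode basis of a persistence module. We prove their theorem by a short induction which removes the first bar. The copies of this bar form a submodule that every endomorphism preserves, and a morphism into this submodule amounts to a single linear map. The argument does not assume that barcodes exist, and proves along the way that they do. We also treat zigzag modules, and determine exactly when every map between two given modules is a partial matching of bars.
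\end{abstract}

\maketitle

\section*{Introduction}

Topological data analysis often summarises a data set by a persistence module, that is, by a diagram
\begin{equation}\label{eq:module}
V_0 \xrightarrow{\;f_1\;} V_1 \xrightarrow{\;f_2\;} \cdots \xrightarrow{\;f_\ell\;} V_\ell
\end{equation}
of finite-dimensional vector spaces over a field $\F$. Such a module $V$ splits into interval modules, and the number $d_I$ of copies of each interval $I$ is recorded in its barcode. The barcode is unique, but the bases which exhibit it are not. Jacquard, Nanda and Tillmann \cite{JNT} determined how much freedom there is. We give a simpler proof of their theorem, and then turn to two related questions.

\subsection*{The Space of Barcode Bases}
Write $[i,j]\preceq[a,b]$ when $i\le a\le j\le b$, and $I\prec J$ when $I\preceq J$ and $I\neq J$. The main result of \cite{JNT}, Theorem 3.4 there, concerns the group $\Stab(A_\bullet)$ of basis changes which fix the matrices $A_\bullet$ of \eqref{eq:module}. It gives a bijection
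\begin{equation}\label{eq:main}
\Stab(A_\bullet)\;\cong\;\prod_I \GL(d_I;\F)\times\prod_{I\prec J}\Mat(d_I\times d_J;\F).
\end{equation}
Our proof rests on the following observation. Among the vectors born first, take those that die first. They generate a submodule $S$, made of copies of one bar $[i,j]$, and a morphism $V\to S$ is the same thing as a linear map $V_j\to S_j$. Applied to a projection, this splits off $S$ and so produces the barcode. Applied to an arbitrary linear map, it produces all the off-diagonal factors of \eqref{eq:main} with $I=[i,j]$ at once. The whole proof consists of Lemma \ref{lem:first} and Theorem \ref{thm:main}.

\subsection*{Maps of Persistence Modules}
By \cite[Theorem 4.3]{JNT}, a morphism $V\to W$ is a partial matching of bars if neither barcode has strictly nested bars. We obtain this from one $2\times2$ matrix factorisation, applied repeatedly. The proof works under a weaker hypothesis on the two barcodes, which is necessary as well as sufficient (Theorem \ref{thm:match}).

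\subsection*{Zigzag Modules}
If the arrows in \eqref{eq:module} point in arbitrary directions, the submodule $S$ can still be found by a single pass from left to right. This proves the zigzag version of \eqref{eq:main}, which is \cite[Theorem 5.11]{JNT}, without the auxiliary total orders constructed there. The matching criterion also carries over. It corrects the hypothesis of \cite[Theorem 5.14]{JNT}; see Remark \ref{rem:correction}.

\subsection*{Outline}
Section \ref{sec:setting} fixes notation and Section \ref{sec:space} proves \eqref{eq:main}. Section \ref{sec:maps} deals with morphisms and Section \ref{sec:zigzag} with zigzags. Statements in \cite{JNT} are numbered as in its arXiv version.

\subsection*{Related work}
The proof in \cite{JNT} puts the matrices in a normal form and solves the stabiliser equations entry by entry. The shortest earlier route known to us assembles \eqref{eq:main} from three standard ingredients. The first is the interval decomposition theorem \cite{Gab,CdS}, which has elementary proofs of its own \cite{Rin}. The second is the description of morphisms between sums of interval modules \cite[Section 3.2]{AEHT}, \cite[Section 3]{Moy}. The third is a test for invertibility, which comes either from ordering the bars to make every endomorphism triangular or from the general structure of automorphism groups \cite[Proposition 2.2.1]{Bri}. The assembly is quick once all three are available. In Section \ref{sec:space}, one lemma and a $2\times 2$ triangular matrix replace all three, so that the theorem is proved from first principles.

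Splitting off an interval module because it is injective is a familiar device; see for instance \cite{BCB}. Our point is that, for the first bar, the extension which injectivity provides is unique, and that this uniqueness computes the automorphism group. The use of alternating images and preimages in Lemma \ref{lem:walk} goes back to the filtrations of Carlsson and de Silva \cite{CdS}. Some care is needed there, because an interval submodule of a zigzag module may fail to split even when it has full support \cite{GS}. Lemmas \ref{lem:hom} and \ref{lem:zighom} are known \cite[Lemma 1]{AEHT}, and we include their proofs. Reducing a morphism by permissible row and column operations is the method of \cite{AEHT} and \cite{JNT}, which Section \ref{sec:maps} condenses to a single pivot step. A different extension of the matching theorem, to nearly invertible morphisms, appears in \cite{UG}.

\section{Persistence Modules and Barcode Bases}\label{sec:setting}

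Let $V$ be a \textbf{persistence module} as in \eqref{eq:module}. We put $V_{-1}=V_{\ell+1}=0$ and write $f_{a,b}\colon V_a\to V_b$ for the composite of the structure maps when $a\le b$. A \textbf{morphism} $\phi\colon V\to W$ is a family of linear maps $\phi_k\colon V_k\to W_k$ commuting with the structure maps. It is invertible exactly when every $\phi_k$ is. Submodules, quotients and direct sums are formed index by index.

For an interval $I=[i,j]\subseteq[0,\ell]$ of integers, the \textbf{interval module} $\Int_I$ equals $\F$ at the indices in $I$, with identity maps between them, and is zero elsewhere. An \textbf{interval decomposition} of $V$ is an isomorphism
\begin{equation}\label{eq:decomp}
\bigoplus_I \Int_I^{\,d_I}\xrightarrow{\;\simeq\;}V,
\end{equation}
and its \textbf{bars} are the intervals with $d_I>0$. We list the summands lexicographically, by left endpoint and then by right endpoint. The image of the standard bases under \eqref{eq:decomp} is called an \textbf{ordered barcode basis}.

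Choose any bases of the $V_k$, and let $A_k$ be the matrix of $f_k$. By definition, $\Stab(A_\bullet)$ consists of the tuples $(g_0,\dots,g_\ell)$ of invertible matrices with $g_kA_k=A_kg_{k-1}$ for all $k$. Thus $\Stab(A_\bullet)$ is the automorphism group $\Aut(V)$, written in coordinates. Two isomorphisms \eqref{eq:decomp} with the same source differ by a unique automorphism of $V$. Once the $d_I$ are known to exist and be unique, it follows that $\Aut(V)$ acts freely and transitively on the ordered barcode bases. So \eqref{eq:main} parametrises these bases as well.

\section{The Space of Barcode Bases}\label{sec:space}

Suppose that $V\neq0$. Let $i$ be the least index with $V_i\neq0$, and let $j\ge i$ be the least index for which
\[
N:=\ker f_{i,j+1}
\]
is nonzero. Such a $j$ exists because $V_{\ell+1}=0$. Put $I=[i,j]$ and $d=\dim N$, and let $S\subseteq V$ be the submodule generated by $N$. Thus $S_k=f_{i,k}(N)$ for $k\geq i$, and $S_k=0$ for $k<i$.

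\begin{lemma}\label{lem:first}
The submodule $S$ has the following properties.
\begin{enumerate}
\item It is isomorphic to $\Int_I^{\,d}$, and every endomorphism of $V$ maps it into itself.
\item If $U$ is a persistence module with $U_{i-1}=0$, then every linear map $U_j\to S_j$ extends uniquely to a morphism $U\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f_{i,k}$ is injective for $k\in I$ by the minimality of $j$, and it kills $N$ for $k>j$. Hence $S\simeq\Int_I^{\,d}$. An endomorphism commutes with $f_{i,j+1}$, so it preserves $N$ and therefore $S$.

(2) Let $u_k$ be the structure maps of $U$. A morphism $\phi\colon U\to S$ must vanish outside $I$ and satisfy $f_k\phi_{k-1}=\phi_ku_k$ for all $k$. This is an equation between maps $U_{k-1}\to S_k$, so it is vacuous unless $i<k\le j$. For those $k$ the map $f_k\colon S_{k-1}\to S_k$ is invertible, and the equation reads $\phi_{k-1}=f_k^{-1}\phi_ku_k$. So $\phi_j$ can be chosen freely, and it determines the other components.
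\end{proof}

\begin{theorem}\label{thm:main}
Every persistence module $V$ has an interval decomposition, with uniquely determined multiplicities $d_I$. If $A_\bullet$ represents $V$ in any bases, then there is a bijection
\[
\Stab(A_\bullet)\;\cong\;\prod_I \GL(d_I;\F)\times\prod_{I\prec J}\Mat(d_I\times d_J;\F).
\]
\end{theorem}

\begin{proof}
We use induction on $\sum_k\dim V_k$, the case $V=0$ being trivial. By Lemma \ref{lem:first}(2), a linear projection $V_j\to S_j$ extends to a morphism $r\colon V\to S$, and by uniqueness $r$ is the identity on $S$. Hence $V=S\oplus\ker r$, and induction applied to $\ker r$ gives an interval decomposition of $V$.

In any interval decomposition of $V$, the definitions of $i$ and $j$ show that $I$ is the first bar and that its copies add up to $S$. So $d_I=d$. The other bars add up to a complement $U\simeq V/S$, and their multiplicities are unique by induction.

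By Lemma \ref{lem:first}(1), the endomorphisms of $V=S\oplus U$ are the matrices of morphisms
\[
\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix},
\]
and such a matrix is invertible exactly when $\alpha$ and $\gamma$ are. Lemma \ref{lem:first}(2) identifies $\alpha$ with $\alpha_j$ and $\beta$ with $\beta_j$. Therefore
\begin{equation}\label{eq:step}
\Aut(V)\;\cong\;\GL(S_j)\times\Hom_\F(U_j,S_j)\times\Aut(U).
\end{equation}
As $I$ is the first bar, a bar $J$ of $U$ never satisfies $J\prec I$, and it satisfies $I\prec J$ exactly when $j\in J$. So $\dim U_j=\sum_{J\succ I}d_J$, and the first two factors of \eqref{eq:step} are precisely the factors in the theorem which involve $I$. Induction applied to $\Aut(U)$ supplies the rest.
\end{proof}

The coordinates given by this proof are those of \cite{JNT}, and the group law can be read off from them. Fix an ordered barcode basis. For $g\in\Aut(V)$ and $I=[i,j]\preceq J$, let $g_I^J$ be the block of $g_j$ whose rows belong to $I$ and whose columns belong to $J$.

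\begin{cor}\label{cor:law}
The bijection of Theorem \ref{thm:main} is $g\mapsto(g_I^J)_{I\preceq J}$. For $k\in I\cap J$, the $(I,J)$ block of $g_k$ is $g_I^J$ if $I\preceq J$, and is zero otherwise. For $g,h\in\Aut(V)$ and $I\preceq J$, we have
\[
(gh)_I^J=\sum_{I\preceq K\preceq J}g_I^K\,h_K^J .
\]
\end{cor}

\begin{proof}
Let $I$ be the first bar. The blocks $g_I^J$ are those of $\alpha_j$ and $\beta_j$. In the chosen basis, the recursion in Lemma \ref{lem:first}(2) gives $\alpha_k=\alpha_j$ and $\beta_k=\beta_ju_{k,j}$ for $k\in I$. The map $u_{k,j}$ keeps the bars that reach $j$ and kills the others. Together with the zero block below $\alpha$, this proves the first two claims for the blocks involving $I$. The remaining blocks belong to $\gamma$ and are covered by induction. For the last claim, multiply the block matrices $g_j$ and $h_j$ at the right endpoint $j$ of an arbitrary bar $I$, noting that $I\preceq K$ implies $j\in K$.
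\end{proof}

In particular, over $\mathbb R$ or $\mathbb C$ the group $\Stab(A_\bullet)$ is an open subset of a vector space of dimension $\sum_{I\preceq J}d_Id_J$, and so is a Lie group of that dimension.

\begin{ex}
Take one copy each of $[0,1]$, $[0,3]$, $[1,2]$ and $[2,3]$. As these bars are removed in turn, the number of remaining bars that contain the right endpoint of the removed one is $2$, $1$, $1$ and $0$. So the ordered barcode bases are parametrised by $(\F^\times)^4\times\F^4$.
\end{ex}

\section{Maps of Persistence Modules}\label{sec:maps}

For $I\preceq J$, let $\iota_I^J\colon\Int_J\to\Int_I$ be the identity on $I\cap J$ and zero elsewhere.

\begin{lemma}\label{lem:hom}
The space $\Hom(\Int_J,\Int_I)$ has basis $\iota_I^J$ if $I\preceq J$, and is zero otherwise. If $I\preceq K\preceq J$ and also $I\preceq J$, then $\iota_I^K\iota_K^J=\iota_I^J$.
\end{lemma}

\begin{proof}
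If $J$ starts before $I$, then $\Int_J$ is generated at an index where $\Int_I$ vanishes, so every morphism is zero. Otherwise, apply Lemma \ref{lem:first}(2) with $S=\Int_I$ and $U=\Int_J$. For the second claim, three intervals which meet pairwise have a common index. Both sides are the identity there, and they lie in a one-dimensional space.
\end{proof}

\begin{definition}
A morphism $\phi\colon V\to W$ is a \textbf{partial matching} if, up to isomorphisms of $V$ and $W$, it is a direct sum of morphisms of the forms
\[
\iota_K^J\colon\Int_J\to\Int_K,\qquad \Int_J\to0,\qquad 0\to\Int_K .
\]
Two intervals $I,J$ are \textbf{comparable} if $I\preceq J$ or $J\preceq I$.
\end{definition}

These three forms are the ladder modules denoted by $\mathbf R$, $\Int^+$ and $\Int^-$ in \cite{JNT}.

\begin{theorem}\label{thm:match}
Every morphism $V\to W$ is a partial matching if and only if the following two conditions hold.
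\begin{enumerate}
\item[(a)] Bars $J,J'$ of $V$ are comparable whenever some bar $K$ of $W$ has $K\preceq J$ and $K\preceq J'$.
\item[(b)] Bars $K,K'$ of $W$ are comparable whenever some bar $J$ of $V$ has $K\preceq J$ and $K'\preceq J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and (b). List the interval summands of $V$, and those of $W$, so that $J$ comes before $J'$ whenever $J\prec J'$; the lexicographic order will do. A morphism $\phi$ is then a matrix whose entries are multiples of the maps $\iota$. If $\phi=0$ we are done. Otherwise, let $J$ label the first nonzero column, and let $K$ label the row of the last nonzero entry $p$ in that column. Write $V=\Int_J\oplus V'$ and $W=\Int_K\oplus W'$.

Any other nonzero entry in the row of $p$ lies in a later column $J'$. So (a) gives $J\preceq J'$, and by Lemma \ref{lem:hom} the entry is $p$ composed with a morphism $\Int_{J'}\to\Int_J$. Any other nonzero entry in the column of $p$ lies in an earlier row $K'$. So (b) gives $K'\preceq K$, and the entry is a morphism $\Int_K\to\Int_{K'}$ composed with $p$. Hence there are morphisms $\theta\colon V'\to\Int_J$, $\eta\colon\Int_K\to W'$ and $\psi\colon V'\to W'$ with
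\[
\phi=\begin{pmatrix}p&p\theta\\ \eta p&\psi\end{pmatrix}
=\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}
\begin{pmatrix}p&0\\0&\psi-\eta p\theta\end{pmatrix}
\begin{pmatrix}1&\theta\\0&1\end{pmatrix}.
\]
The outer factors are automorphisms, and $p$ becomes $\iota_K^J$ after rescaling. Since $V'$ and $W'$ inherit (a) and (b), induction on the number of summands shows that $\phi$ is a partial matching.

Conversely, suppose that (a) fails for $J,J',K$. Let $\phi$ be the morphism
\[
(\iota_K^J,\iota_K^{J'})\colon\Int_J\oplus\Int_{J'}\to\Int_K,
\]
extended by zero. We view morphisms as representations of the ladder quiver. An endomorphism of the displayed summand acts by a scalar on each of the three bars, because $J$ and $J'$ are incomparable, and commutativity makes the three scalars equal. So this summand is indecomposable. The three permitted forms are also indecomposable, and it is none of them. The Krull--Schmidt theorem \cite[Section II.2]{ARS} says that the indecomposable summands of a finite-dimensional representation are unique up to order and isomorphism. Hence $\phi$ is not a partial matching. If (b) fails, use $\Int_J\to\Int_K\oplus\Int_{K'}$ in the same way.
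\end{proof}

Two bars $[i,j]$ and $[a,b]$ are \textbf{strictly nested} if $i<a\le b<j$. We now recover \cite[Theorem 4.3]{JNT}.

\begin{cor}\label{cor:nonest}
If neither $V$ nor $W$ has a pair of strictly nested bars, then every morphism $V\to W$ is a partial matching.
\end{cor}

\begin{proof}
In (a), both $J$ and $J'$ contain the right endpoint of $K$. In (b), both $K$ and $K'$ contain the left endpoint of $J$. Two intervals which meet are either comparable or strictly nested.
\end{proof}

\section{Zigzag Modules}\label{sec:zigzag}

In a \textbf{zigzag module}, the $k$-th arrow is either a forward map $f_k\colon V_{k-1}\to V_k$ or a backward map $q_k\colon V_k\to V_{k-1}$. We fix the sequence $\tau$ of directions, and count the arrows $0$ and $\ell+1$ as forward. Morphisms and interval modules are defined as before. Again $\Stab(A_\bullet)=\Aut(V)$, and this group acts freely and transitively on the ordered barcode bases, for any fixed order of the bars.

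\begin{definition}[{\cite[Definition 5.6]{JNT}}]
Let $I=[i_1,j_1]$ and $J=[i_2,j_2]$. We write $I\preceq_\tau J$ if $I\cap J$ is a nonempty interval $[i,j]$ and
\begin{itemize}
\item $i_1\le i_2$ if arrow $i$ is forward, while $i_2\le i_1$ if it is backward;
\item $j_1\le j_2$ if arrow $j+1$ is forward, while $j_2\le j_1$ if it is backward.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:zighom}
Lemma \ref{lem:hom} holds for zigzag modules, with $\preceq_\tau$ in place of $\preceq$.
\end{lemma}

\begin{proof}
A morphism $\Int_J\to\Int_I$ is a family of scalars $c_k$ with $c_k=0$ outside $I\cap J$, so we may assume that $I\cap J=[i,j]$ is nonempty. An arrow $s\to t$ imposes the condition $c_s=c_t$ if $s\in J$ and $t\in I$, and no condition otherwise. The arrows inside $[i,j]$ give the $c_k$ a common value $c$ there. Arrow $i$ forces $c=0$ exactly when it is forward and $i-1\in J$, or backward and $i-1\in I$. This is the failure of the first condition in the definition. Likewise, arrow $j+1$ forces $c=0$ exactly when the second condition fails. The composition rule follows as before.
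\end{proof}

\subsection{Barcode bases of zigzag modules}
The next lemma takes the place of Lemma \ref{lem:first}. When all arrows are forward, it constructs the same submodule.

\begin{lemma}\label{lem:walk}
Every nonzero zigzag module $V$ has a direct summand $S\simeq\Int_I^{\,d}$, for some interval $I$ and some $d\ge1$, which every endomorphism of $V$ maps into itself.
\end{lemma}

\begin{proof}
If some backward map is not injective, let $q_i$ be the last such map and put $N_i=\ker q_i$. Otherwise, let $i$ be the least index with $V_i\ne0$ and put $N_i=V_i$. In both cases the backward maps $q_k$ with $k>i$ are injective.

\textbf{The submodule.} Given $N_k\neq0$, put
\[
N_{k+1}=\begin{cases}
f_{k+1}(N_k)&\text{if arrow $k+1$ is forward and is injective on $N_k$,}\\
q_{k+1}^{-1}(N_k)&\text{if arrow $k+1$ is backward and this preimage is nonzero.}
\end{cases}
\]
Let $j\le\ell$ be the first $k$ at which neither case applies, and set $I=[i,j]$. Put $S_j=N_j\cap\ker f_{j+1}$ if arrow $j+1$ is forward, and $S_j=N_j$ if it is backward. Then $S_j\ne0$. For $i\le k<j$, the map $(f_{k+1}|_{N_k})^{-1}$ or $q_{k+1}$ embeds $N_{k+1}$ in $N_k$. Let $S_k$ be the image of $S_j$ under these embeddings, and put $S_k=0$ outside $I$.

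Any arrow leaving $I$ kills $S$, so $S$ is a submodule. Its structure maps within $I$ are invertible, so $S\simeq\Int_I^{\,d}$ with $d=\dim S_j$. Each $S_k$ was built from the spaces of $V$ using only kernels, images and preimages under structure maps, together with intersections. Hence every endomorphism preserves it.

\textbf{The retraction.} Choose a projection $r_j\colon V_j\to S_j$. If arrow $j+1$ is backward, then the image of $q_{j+1}$ meets $S_j=N_j$ trivially, and we choose $r_j$ to kill this image. For $k=j-1,\dots,i$, choose $r_k\colon V_k\to S_k$ with
\[
f_{k+1}r_k=r_{k+1}f_{k+1}\qquad\text{or}\qquad r_kq_{k+1}=q_{k+1}r_{k+1},
\]
according to the direction of the arrow. The first equation can be solved because $f_{k+1}\colon S_k\to S_{k+1}$ is invertible, and the second because $q_{k+1}$ is injective. In either case $r_k$ is the identity on $S_k$, since $r_{k+1}$ is the identity on $S_{k+1}$. Put $r_k=0$ outside $I$.

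It remains to check commutativity at the arrows entering $I$. If arrow $j+1$ is backward, this holds by the choice of $r_j$. If arrow $i$ is forward, it holds because then $V_{i-1}=0$. So $r$ is a retraction, and $V=S\oplus\ker r$.
\end{proof}

\begin{theorem}\label{thm:zigzag}
Every zigzag module $V$ has an interval decomposition, with uniquely determined multiplicities $d_I$. Its bars can be listed so that $I$ comes before $J$ whenever $I\prec_\tau J$, and there is a bijection
\[
\Stab(A_\bullet)\;\cong\;\prod_I \GL(d_I;\F)\times\prod_{I\prec_\tau J}\Mat(d_I\times d_J;\F).
\]
\end{theorem}

\begin{proof}
For $V\neq 0$, write $V=S\oplus U$ as in Lemma \ref{lem:walk}, and assume by induction that the theorem holds for $U$. Then $V$ has an interval decomposition. Since endomorphisms preserve $S$, we have $\Hom(S,U)=0$. By Lemma \ref{lem:zighom}, no bar $J$ of $U$ satisfies $J\preceq_\tau I$. In particular $I$ is not a bar of $U$, and we may list it first. As in \eqref{eq:step},
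\[
\Aut(V)\cong\Aut(S)\times\Hom(U,S)\times\Aut(U).
\]
By Lemma \ref{lem:zighom}, the first two factors are $\GL(d_I;\F)$ and $\prod_{J\succ_\tau I}\Mat(d_I\times d_J;\F)$. This gives the bijection.

For uniqueness, take any interval decomposition of $V$. Its projections preserve $S$, so $S$ is the direct sum of its intersections with the interval summands. Each intersection is a direct summand of $V$. Since interval modules have only scalar endomorphisms, it is either zero or the whole interval summand. So $S$ is a sum of some of these summands, which must be $d$ copies of $\Int_I$. The others decompose $V/S\simeq U$, and induction applies.
\end{proof}

Here the coordinates of $g$ are the matrices $g_I^J$ of coefficients of the maps $\iota_I^J$. By the composition rule in Lemma \ref{lem:zighom}, they multiply as in Corollary \ref{cor:law}, with $\preceq_\tau$ in place of $\preceq$.

\subsection{Maps of zigzag modules}

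\begin{theorem}\label{thm:zigmatch}
Theorem \ref{thm:match} holds for zigzag modules, with $\preceq_\tau$ in place of $\preceq$.
\end{theorem}

\begin{proof}
The only properties of $\preceq$ used in that proof are Lemma \ref{lem:hom} and the existence of a compatible listing of the bars. These are supplied by Lemma \ref{lem:zighom} and Theorem \ref{thm:zigzag}.
\end{proof}

\begin{rem}\label{rem:correction}
Corollary \ref{cor:nonest} does not carry over, because two bars mapping to a common bar may now be disjoint. For the type $0\leftarrow1\rightarrow2$, consider the inclusion
\[
\Int_{[0,0]}\oplus\Int_{[2,2]}\hookrightarrow\Int_{[0,2]}.
\]
No two bars of the source meet, and the target has only one bar. Yet this map is injective, whereas a partial matching would kill one of the two source bars.

This affects \cite[Theorem 5.14]{JNT}, whose hypothesis excludes nested bars in the sense of \cite[Definition 5.13]{JNT}. That definition refers to non-intersecting bars. Taken literally, it permits the counterexamples of \cite[Example 4.4]{JNT}. Read as referring to intersecting bars, which recovers strict nesting when all arrows are forward, it permits the counterexample above. If one instead excludes all incomparable pairs within each barcode, then (a) and (b) hold, and the conclusion follows from Theorem \ref{thm:zigmatch}.
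\end{rem}

\begin{thebibliography}{AEHT19}

\bibitem[AEHT19]{AEHT}
H.~Asashiba, E.~G.~Escolar, Y.~Hiraoka and H.~Takeuchi,
\emph{Matrix method for persistence modules on commutative ladders of finite type},
Japan J. Indust. Appl. Math. \textbf{36} (2019), 97--130; arXiv:1706.10027.

\bibitem[ARS95]{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o,
\emph{Representation Theory of Artin Algebras},
Cambridge University Press, 1995.

\bibitem[BCB20]{BCB}
M.~B.~Botnan and W.~Crawley-Boevey,
\emph{Decomposition of persistence modules},
Proc. Amer. Math. Soc. \textbf{148} (2020), 4581--4596.

\bibitem[Bri12]{Bri}
M.~Brion,
\emph{Representations of quivers},
in Geometric Methods in Representation Theory I, S\'emin. Congr. 24, Soc. Math. France, 2012.

\bibitem[CdS10]{CdS}
G.~Carlsson and V.~de~Silva,
\emph{Zigzag persistence},
Found. Comput. Math. \textbf{10} (2010), 367--405.

\bibitem[Gab72]{Gab}
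P.~Gabriel,
\emph{Unzerlegbare Darstellungen I},
Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem[GS26]{GS}
K.~Gongopadhyay and R.~Singh,
\emph{Breaker chains and splitting of interval submodules in zigzag modules},
arXiv:2609.14664, 2026.

\bibitem[JNT23]{JNT}
E.~Jacquard, V.~Nanda and U.~Tillmann,
\emph{The space of barcode bases for persistence modules},
J. Appl. Comput. Topol. \textbf{7} (2023), 1--30; arXiv:2111.03700.

\bibitem[Moy26]{Moy}
M.~Moy,
\emph{Matrix algebra for persistence modules yields a proof of the isometry theorem},
arXiv:2608.18517, 2026.

\bibitem[Rin13]{Rin}
C.~M.~Ringel,
\emph{The representations of quivers of type $A_n$. A fast approach},
arXiv:1304.5720, 2013.

\bibitem[UG23]{UG}
\v{Z}.~Urban\v{c}i\v{c} and J.~Giansiracusa,
\emph{Ladder decomposition for morphisms of persistence modules},
arXiv:2307.03409, 2023.

\end{thebibliography}

\end{document}
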